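\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Invariant three-forms and the vanishing of Ceresa cycles}
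\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve of genus $g$ in characteristic zero, with Jacobian $J$, and let $d$ be the dimension of $\HH^0(J,\Omega^3_J)^{\Aut(C)}$. We strengthen the two vanishing criteria of Laga and Shnidman, without using the Hodge conjecture:
\begin{enumerate}[$(A)$]
\item If $g\geq 484$ and $d<(g-9)/12$, then the Ceresa cycle is zero in the integral Chow group, because $C$ is hyperelliptic.
\item If $\HH^3(J)^{\Aut(C)}\subset \NS(J)\cup \HH^1(J)$, then the Ceresa cycle is torsion in the Chow group if and only if finitely many explicit points of $J$ are torsion.
\end{enumerate}
There are non-hyperelliptic curves of arbitrarily large genus with $d=(g-9)/12$. We also show that a non-hyperelliptic curve with $d=0$ has genus at most $400$, which answers a question of Laga and Shnidman. Finally, we describe the locus where the Ceresa cycle is torsion in their five families of genus $4$, $6$ and $8$.
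\end{abstract}
\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $0$, and $J$ is the Jacobian of a smooth projective connected curve $C/k$ of genus $g\geq 2$. A divisor $e$ of degree $1$ determines an embedding $\iota_e\colon C\hookrightarrow J$ and a Ceresa cycle
\[
\kappa_{C,e}=[\iota_e(C)]-(-1)^*[\iota_e(C)]\in \CH_1(J).
\]
As in \cite{LS}, we write $\kappa(C)$ for its class in $\CH_1(J)_\Q$ when $(2g-2)e$ is canonical, and $\bar\kappa(C)$ for the image of this class modulo algebraic equivalence.

Building on work of Beauville \cite{Beauville} and Qiu--Zhang \cite{QZ}, Laga and Shnidman proved two vanishing criteria \cite[Theorems 1.1 and 1.2]{LS}. The first says that $\kappa(C)=0$ if $\HH^3(J)_{\mathrm{prim}}^{\Aut(C)}=0$. The second, which assumes the Hodge conjecture for abelian varieties, says that $\bar\kappa(C)=0$ if the integer
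\[
d(C):=\dim \HH^0(J,\Omega_J^3)^{\Aut(C)}
\]
is zero. Holomorphic three-forms are primitive, so the first hypothesis implies the second.

\subsection{Vanishing criteria}
Our first result shows that in large genus a much weaker hypothesis gives a much stronger conclusion.

\begin{theorem}\label{thm: main}
Suppose that $g\geq 484$ and $d(C)<(g-9)/12$, or that $g>400$ and $d(C)=0$. Then $C$ is hyperelliptic, and so $\kappa_{C,e}=0$ in $\CH_1(J)$ for every Weierstrass point $e$.
\end{theorem}

Compared with the second criterion of \cite{LS}, this allows invariant three-forms, needs no conjecture, and gives vanishing modulo rational equivalence with integer coefficients. It produces no new examples, and indeed it shows that there are none to be had from either criterion in large genus. This gives a negative answer to the question in \cite[\S1.3]{LS} whether those criteria apply to non-hyperelliptic curves of unbounded genus.

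The proof starts from the Eichler trace formula, which expresses $d(C)$ as $\binom g3/\#\Aut(C)$ plus a correction governed by the cubes of the numbers of fixed points of automorphisms. For hyperelliptic curves the correction cancels the main term. The key point is an inequality (Lemma \ref{lem: bessel}) which says that few automorphisms have much more than $2\sqrt g$ fixed points.

In small genus the condition $d(C)=0$ does not imply $\kappa(C)=0$, so one should look for a necessary and sufficient condition instead. Represent a class $D\in\NS(J)_\Q$ by a symmetric divisor, take $(2g-2)e$ canonical, and put
\[
P_D=\iota_e^*D-\deg(\iota_e^*D)\,e\in J(k)\otimes\Q .
\]

\begin{theorem}\label{thm: chow}
Let $G\subset \Aut(C)$ be a subgroup and let $D_1,\dots,D_r\in\NS(J)_\Q$. Suppose that
\[
\HH^3(J)^G\subset D_1\cup\HH^1(J)+\dots+D_r\cup\HH^1(J).
\]
Then $\kappa(C)=0$ if and only if $P_{D_1}=\dots=P_{D_r}=0$.
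\end{theorem}

The theta divisor has $P_\Theta=0$, so the first criterion of \cite{LS} is the case $r=1$, $D_1=\Theta$. The points $P_D$ are known as Chow--Heegner points or shadows, and the `only if' direction is a familiar tool for proving non-vanishing \cite{DRS,ELS,BDDS}. For the converse we use Kimura's nilpotence theorem, as in \cite{LS}. Write $\Fix(\sigma)$ for the divisor of fixed points of an automorphism $\sigma\neq1$.

\begin{corollary}\label{cor: real}
Suppose that $\HH^0(J,\Omega^3_J)^G=0$ and that every irreducible constituent of the $G$-representation $\HH^0(C,\Omega^1_C)$ is orthogonal. Then $\kappa(C)=0$ if and only if $\Fix(\sigma)$ is a multiple of $K_C$ in $\CH_0(C)_\Q$ for every $\sigma\neq 1$ in $G$.
\end{corollary}

The orthogonality hypothesis is automatic if, for instance, $G$ is a dihedral or symmetric group.

\subsection{Bielliptic curves}
The threshold $(g-9)/12$ comes from double covers of elliptic curves. For these we have a sharp bound, with no restriction on the genus.

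\begin{theorem}\label{thm: bielliptic}
Every bielliptic curve satisfies $d(C)\geq (g-9)/12$. Moreover, let $g=2^{2r-1}+1$ with $r\geq2$.
\begin{enumerate}[$(i)$]
\item There is a non-hyperelliptic curve of genus $g$ with $d(C)=(g-9)/12$.
\item There is a curve of genus $g$ with $d(C)\leq (g+5)/8$ and $\bar\kappa(C)\neq0$.
\end{enumerate}
\end{theorem}

By $(i)$, the bound on $d(C)$ in Theorem \ref{thm: main} is best possible. By $(ii)$, even the weaker conclusion $\bar\kappa(C)=0$ fails if the slope $1/12$ is raised above $1/8$.

We leave two questions open. First, we do not decide whether $\kappa(C)\neq0$ for the curves in $(i)$. Second, it is natural to ask whether $d(C)\geq(g-9)/12$ for every non-hyperelliptic curve, but we prove this only when $g\geq484$ or $C$ is bielliptic. In particular, we only show that the largest genus of a non-hyperelliptic curve with $d(C)=0$ lies between $9$ and $400$.

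\subsection{Vanishing loci in genus $4$, $6$ and $8$}
Besides the Picard curves, five families with $d(C)=0$ are found in \cite[\S3]{LS}, and the problem of determining where $\kappa(C)$ vanishes in them is posed there. Four of them are dihedral:
\begin{equation}\label{eq: dihedral}
C_t\colon y^m=\Big(\frac{x+1}{x-1}\Big)^a\Big(\frac{x+t}{x-t}\Big)^b,\qquad (m,a,b)\in\{(5,1,2),(9,1,3),(12,3,4),(15,3,5)\},
\end{equation}
with $t\neq0,\pm1$. Let $\zeta(x,y)=(x,\zeta_my)$ and $\tau(x,y)=(-x,y^{-1})$.

The fifth consists of the genus $4$ curves
\begin{equation}\label{eq: trigonal}
C\colon y^3=f(x)/h(x),\qquad f=\prod_{i=1}^3(x-a_i),\quad h=\prod_{i=1}^3(x-b_i),
\end{equation}
with six distinct branch points. Let $\Pi$ be the net of binary quartics spanned by the polynomials $q_i=fh/((x-a_i)(x-b_i))$. Its Wronskian is a binary sextic, with roots $x_1,\dots,x_6\in\PP^1$. We say that the equation \eqref{eq: trigonal} is \emph{regular} if no $x_j$ is a branch point. This is a dense open condition. When it holds, a unique member of $\Pi$ has a triple root at $x_j$, and we call its fourth root $x_j'$. Fix a cube root $\lambda$ of $\disc(f)/\disc(h)$. We will see that $Q_j=(x_j',\lambda h(x_j)/f(x_j))$ is a point of $C$.

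\begin{theorem}\label{thm: families}
\begin{enumerate}[$(i)$]
\item In the families \eqref{eq: dihedral}, $\kappa(C_t)=0$ if and only if $(g-1)\Fix(\sigma)-K_{C_t}$ is torsion for $\sigma=\tau$ and $\sigma=\zeta\tau$. This never happens when $t$ is transcendental.
\item If \eqref{eq: trigonal} is regular, then $\kappa(C)=0$ if and only if $Q_1+\dots+Q_6-K_C$ is torsion. This does not happen for the generic member of the family.
\end{enumerate}
\end{theorem}

\subsection{Structure of paper}
Background on cycles, motives and automorphisms is recalled in \S\ref{sec: background}. In \S\ref{sec: large} we prove a quadratic lower bound for $d(C)$ when $C$ is neither hyperelliptic nor bielliptic. In \S\ref{sec: bielliptic} we treat bielliptic curves and deduce Theorems \ref{thm: main} and \ref{thm: bielliptic}. Theorem \ref{thm: chow} and Corollary \ref{cor: real} are proved in \S\ref{sec: chow}, and Theorem \ref{thm: families} in \S\ref{sec: families}.

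\section{Notation and background}\label{sec: background}

All our statements are insensitive to extension of algebraically closed fields \cite[Lemma 2.1]{LS}. We therefore take $k=\C$ and use singular cohomology. We write $V=\HH^0(C,\Omega^1_C)$, so that $\HH^0(J,\Omega^3_J)=\bigwedge^3V$, and we put $\gamma=g-1$.

\subsection{Ceresa cycles}\label{subsec: ceresa}
Suppose that $(2g-2)e=K_C$ in $\CH_0(C)_\Q$. Let $[C]_1\in\CH^{g-1}(\h^{2g-3}(J))$ be the component of $[\iota_e(C)]$ of index $1$ in the Beauville decomposition \cite{BeauvilleChow}. It is invariant under $\Aut(C)$, and it vanishes if and only if $\kappa(C)$ does \cite[\S2.7]{LS}. These conditions are also equivalent to the vanishing of the modified diagonal $\Delta_e\in\CH^2(C^3)_\Q$ \cite[Theorem 1.5.5]{Zhang}.

\subsection{Chow motives}
We call a rational Chow motive \emph{abelian} if it is a direct summand of a sum of Tate twists of motives of abelian varieties.

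\begin{lemma}\label{lem: injective}
A morphism $\varphi$ of abelian Chow motives which is injective on cohomology is injective on Chow groups.
\end{lemma}
\begin{proof}
Homological and numerical equivalence agree on complex abelian varieties \cite{Lieberman}, so abelian homological motives form a semisimple category \cite{Jannsen}. Hence there is a morphism $\psi$ such that $\psi\varphi-1$ is homologically trivial. A homologically trivial endomorphism of an abelian motive is nilpotent \cite{Kimura}, so $\psi\varphi$ is invertible.
\end{proof}

\subsection{Automorphisms of curves}\label{subsec: aut}
The following facts are classical; see \cite{Breuer}. Let $G\subset\Aut(C)$. The stabilizer of a point $P$ is cyclic and acts faithfully on the cotangent line. Its order $m_P$ is at most $4g+2$, by Wiman's bound. We have $\#G\leq84\gamma$. If $\#G>24\gamma$, then $C\to C/G$ is a cover of $\PP^1$ with signature $(2,4,5)$, or $(2,3,m)$ with $7\leq m\leq 11$.

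Let $\chi(\sigma)$ be the trace of $\sigma^*$ on $V$. For $\sigma\neq1$, the Eichler trace formula reads
\begin{equation}\label{eq: eichler}
1-\chi(\sigma)=\sum_{P\in\Fix(\sigma)}\frac1{1-e^{i\theta_P}}=\frac{\#\Fix(\sigma)}2+\frac i2\sum_{P\in\Fix(\sigma)}\cot\frac{\theta_P}2,
\end{equation}
where $e^{-i\theta_P}$ is the eigenvalue of $\sigma^*$ on the cotangent line at $P$.

\begin{lemma}\label{lem: central}
Let $z$ be an involution of $C$ whose quotient has genus $q$. Every automorphism other than $1$ and $z$ has at most $4q+4$ fixed points. If $g>4q+1$, then $z$ has more fixed points than this, and $z$ is central in $\Aut(C)$.
\end{lemma}
\begin{proof}
The operator $(1+z)/2$ is an orthogonal projector of rank $q$ on $V$. Hence $\re(\chi(\sigma)+\chi(\sigma z))\geq-2q$, and the first claim follows from \eqref{eq: eichler}. The second holds because $z$ and its conjugates have $2g+2-4q$ fixed points.
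\end{proof}

\section{Invariant three-forms in large genus}\label{sec: large}

In this section $G=\Aut(C)$, $n=\#G$ and $d=d(C)$. Write $\phi=1-\chi=\alpha+i\beta$ with $\alpha$ and $\beta$ real. Thus $\alpha(1)=-\gamma$, and $\alpha(\sigma)=\#\Fix(\sigma)/2$ for $\sigma\neq1$. We may assume $n>1$, since otherwise $d=\binom g3$. Let $\alpha_{\max}$ be the largest value of $\alpha$, and put
\[
M=\sum_{\sigma\neq1}\alpha(\sigma),\qquad M_2=\sum_{\sigma\text{ of order }2}\alpha(\sigma),\qquad R=\sum_{P\in C}(m_P-1)(m_P-2).
\]
We have $2M=\sum_P(m_P-1)$, so $M\leq n+\gamma$ by the Riemann--Hurwitz formula. An element of a cyclic group has at most two square roots in that group. Counting fixed points therefore gives
\begin{equation}\label{eq: roots}
\sum_{\sigma^2=\tau}\alpha(\sigma)\leq2\alpha(\tau)\qquad\text{for all }\tau\neq1.
\end{equation}

\begin{lemma}\label{lem: trace}
We have
\[
6nd\ \geq\ \gamma(\gamma-1)(\gamma-2)+3\gamma M_2-\sum_{\sigma\neq1}\alpha(\sigma)^3-3\sum_{\sigma^2\neq1}\alpha(\sigma)\alpha(\sigma^2)-2n\alpha_{\max}-\frac7{16}R.
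\]
\end{lemma}
\begin{proof}
Let $d_j=\dim(\bigwedge^jV)^G$. The third symmetric power of the virtual representation $1-V$ is $1-V+\bigwedge^2V-\bigwedge^3V$. Since $d_2\geq\binom{d_1}2\geq d_1-1$, we obtain
\[
\sum_{\sigma\in G}\big(\phi(\sigma)^3+3\phi(\sigma)\phi(\sigma^2)+2\phi(\sigma^3)\big)=6n(1-d_1+d_2-d)\geq-6nd.
\]
Take real parts. The identity contributes $-\gamma(\gamma-1)(\gamma-2)$. The terms $3\alpha(\sigma)\alpha(\sigma^2)$ with $\sigma$ an involution contribute $-3\gamma M_2$. The terms $2\alpha(\sigma^3)$ with $\sigma\neq1$ contribute at most $2n\alpha_{\max}$. It remains to show that
\[
I:=-3\sum_{\sigma\neq1}\big(\alpha(\sigma)\beta(\sigma)^2+\beta(\sigma)\beta(\sigma^2)\big)\leq\frac7{16}R.
\]

Only elements with $\alpha(\sigma)>0$ contribute to $I$. For these we have
\[
-\beta(\sigma)\beta(\sigma^2)\leq\frac{\beta(\sigma)^2}{\alpha(\sigma)}+\frac{\alpha(\sigma)\beta(\sigma^2)^2}4.
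\]
Using \eqref{eq: roots} and $\beta(1)=0$, we find
\[
I\leq3\sum_{\alpha(\sigma)>0}\beta(\sigma)^2\Big(\frac1{\alpha(\sigma)}-\frac{\alpha(\sigma)}2\Big).
\]
The coefficient of $\beta(\sigma)^2$ here is $21/4$ if $\sigma$ has one fixed point, $3/2$ if it has two, and negative otherwise. By \eqref{eq: eichler}, the contribution of $\sigma$ is in all cases at most $\frac{21}{16}\sum_{P\in\Fix(\sigma)}\cot^2(\theta_P/2)$. Now sum over $\sigma$ and use the identity $\sum_{j=1}^{m-1}\cot^2(\pi j/m)=(m-1)(m-2)/3$.
\end{proof}

The next lemma controls the sum of cubes. Like the Castelnuovo--Weil inequality, it comes from the positivity of the trace form on $\End(V)$. Put $t=1+\sqrt g$ and $\Sigma=\{\sigma\in G:\alpha(\sigma)>t\}$.

\begin{lemma}\label{lem: bessel}
We have $\sum_{\sigma\in\Sigma}\big((\alpha(\sigma)-1)^2-g\big)\leq g\gamma$.
\end{lemma}
\begin{proof}
Assume that $\Sigma$ is not empty. For $\sigma\in\Sigma$ let $c_\sigma=\alpha(\sigma)-t>0$, and put $A=\sum c_\sigma^2$ and $B=\sum c_\sigma$. Consider the operator $U=\sum c_\sigma\sigma^*$ on the unitary representation $V$. Its trace has real part $-(A+\sqrt gB)$. By \eqref{eq: eichler} we have $\re\chi\leq1$ away from the identity, so $\tr(UU^*)\leq gA+(B^2-A)$. The Cauchy--Schwarz inequality $|\tr U|^2\leq g\tr(UU^*)$ now gives
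\[
(A+\sqrt gB)^2\leq g\gamma A+gB^2.
\]
Hence $A+2\sqrt gB\leq g\gamma$, and the left side is the sum in the statement.
\end{proof}

We will apply this lemma through the inequality
\begin{equation}\label{eq: elementary}
x^3+cx^2\leq(t^2+ct)x+(x+c+2)\big((x-1)^2-g\big)\qquad(x>t,\ c\geq0).
\end{equation}
Indeed, the difference of the two sides is $(c+2)(t-2)(x-t)$. For $0\leq x\leq t$ we simply have $x^3+cx^2\leq(t^2+ct)x$.

\begin{proposition}\label{prop: quadratic}
If $C$ is neither hyperelliptic nor bielliptic, then $d(C)\geq g(g-400)/1008$.
\end{proposition}
\begin{proof}
We may assume $g\geq400$.

\emph{Case 1: $\alpha_{\max}\leq(g+3)/2$.} By \eqref{eq: roots}, the two sums in Lemma \ref{lem: trace} together contribute at most $\sum_{\sigma\neq1}(\alpha^3+6\alpha^2)$. By \eqref{eq: elementary} and Lemma \ref{lem: bessel}, this is at most $(t^2+6t)M+(\alpha_{\max}+8)g\gamma$. We have $t^2+6t\leq1.42g$ and $2\alpha_{\max}\leq1.01g$. Therefore
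\[
6nd\geq g\gamma(g-5)-g\gamma\Big(\frac g2+9.5\Big)-\Xi,\qquad\text{where }\ \Xi=1.42gM+1.01gn+\frac7{16}R-3\gamma M_2.
\]

If $n\leq24\gamma$, then $M\leq25\gamma$, and $R\leq4g\cdot2M$ by Wiman's bound. Hence
\[
\Xi\leq(35.5+24.24+87.5)g\gamma.
\]
If $n>24\gamma$, the list of signatures in \S\ref{subsec: aut} gives $M_2\geq n/4$ and $R\leq18M$. Then $\frac7{16}R\leq0.02gM$, and
\[
\Xi\leq1.44g\gamma+(2.45g-0.75\gamma)n\leq(1.44+1.71\cdot84)g\gamma.
\]
In both cases $\Xi\leq148g\gamma$. Thus $12nd\geq g\gamma(g-325)$, and we conclude using $n\leq84\gamma$.

\emph{Case 2: $\alpha_{\max}>(g+3)/2$.} The maximum is attained by an element $z$ of prime order $p$. The Riemann--Hurwitz formula gives $\alpha(z)\leq1+g/(p-1)$, so $p=2$. Let $u+1$ be the genus of $C/z$. By hypothesis $u\geq1$. Put $\xi=\alpha(z)=\gamma-2u$. The inequality $\xi>(g+3)/2$ means that $\gamma\geq4u+5$.

By Lemma \ref{lem: central}, $z$ is central, and $\alpha\leq2u+4$ on $G'=G\setminus\{1,z\}$. Since $G/\langle z\rangle$ acts faithfully on $C/z$, we have $n\leq168u$. Hence
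\[
M':=\sum_{\sigma\in G'}\alpha(\sigma)=M-\xi\leq n+2u\leq170u.
\]

We now estimate the terms of Lemma \ref{lem: trace}. As $M_2\geq\xi$,
\[
\gamma(\gamma-1)(\gamma-2)+3\gamma M_2-\xi^3\geq u(6\gamma^2-12u\gamma+8u^2-6\gamma).
\]
Removing $z$ from the sum in Lemma \ref{lem: bessel} leaves at most $g^2-(\xi-1)^2=4(u+1)(\gamma-u)$. We apply \eqref{eq: elementary} with $c=0$ and use $t^2\leq21\gamma/19$. This gives
\[
\sum_{\sigma\in G'}\alpha(\sigma)^3\leq t^2M'+8(u+3)(u+1)(\gamma-u)\leq u\big(188\gamma+8u(\gamma-u)+56\gamma\big).
\]
Next,
\[
3\sum_{\sigma^2\neq1}\alpha(\sigma)\alpha(\sigma^2)+2n\alpha_{\max}\leq3\xi M'+2n\xi\leq846u\xi.
\]
Finally, $R\leq2M'(m-1)$, where $m=\max m_P$. We apply \S\ref{subsec: aut} to $C/z$. If $n\leq48u$, then $M'\leq50u$ and $m-1\leq8u+11\leq2\gamma+1$. If $n>48u$, then $m\leq22$. In both cases $\frac7{16}R\leq88u\gamma$.

We add these estimates, noting that $6\gamma^2-20u\gamma+16u^2=2\xi(3\gamma-4u)\geq4\gamma\xi$. Since $\gamma<g<2\xi$, the result is
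\[
1008d\geq\frac{6nd}u\geq4\gamma\xi-846\xi-338\gamma\geq\xi(4\gamma-1522)\geq g(2g-763)\geq g(g-400).\qedhere
\]
\end{proof}

\section{Bielliptic curves}\label{sec: bielliptic}

\subsection{The trace formula}
Let $\pi\colon C\to E$ be a double cover of an elliptic curve, with involution $z$, and assume $g\geq6$. There are $2\gamma$ branch points. By Lemma \ref{lem: central}, the curve $C$ is not hyperelliptic and $z$ is central. So $\bar G=\Aut(C)/\langle z\rangle$ acts faithfully on $E$.

Let $\epsilon$ be the character of $\bar G$ on $\HH^0(E,\Omega^1_E)$, and let $w\in\{1,2,3,4,6\}$ be its order. Its kernel $T$ is a group of translations, which acts freely on the branch points. Hence $s:=\#T\leq2\gamma$.

Write $V=V^+\oplus V^-$ for the eigenspaces of $z$, and let $\psi$ be the character of $V^-$. Then $(\bigwedge^3V)^z=V^+\otimes\bigwedge^2V^-$, and so
\begin{equation}\label{eq: bielliptic}
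2ws\cdot d(C)=\sum_{\bar\sigma\in\bar G}c(\bar\sigma),\qquad c(\bar\sigma)=\re\big[\epsilon(\sigma)\big(\psi(\sigma)^2-\psi(\sigma^2)\big)\big].
\end{equation}
Here $\sigma$ is either lift of $\bar\sigma$.

The space $V^-$ consists of the sections of the line bundle $(\pi_*\Omega^1_C)^-$, which has degree $\gamma$. For $\bar\sigma\neq1$, the holomorphic Lefschetz formula gives $\psi(\sigma)=\sum_P\lambda_P/(1-\epsilon)$. The sum is over the $|1-\epsilon|^2$ fixed points of $\bar\sigma$, we write $\epsilon=\epsilon(\sigma)$, and $\lambda_P$ is the eigenvalue on the fiber at $P$. We have $\lambda_P^2=\epsilon$ if $P$ is a branch point, and $\lambda_P=\pm\epsilon$ otherwise.

Suppose that $\bar\sigma$ has even order $l$ and fixes $P$. Then $\sigma^l=z$ if $P$ is a branch point, and $\sigma^l=1$ if it is not. So either all the fixed points of $\bar\sigma$ are branch points, or none of them is.

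\begin{lemma}\label{lem: rotations}
If $\epsilon(\sigma)$ has order $4$, then $c(\bar\sigma)\in\{0,2\}$. If it has order $3$ or $6$, then $c(\bar\sigma)\geq-1$, with equality when $\bar\sigma^2$ fixes exactly one branch point.
\end{lemma}
\begin{proof}
Suppose first that $\epsilon$ has order $4$. If the two fixed points are not branch points, then $\epsilon\psi(\sigma)^2\in\{0,2\}$ and $\psi(\sigma^2)$ is real. If they are branch points, then $\psi(\sigma)^2$ is real. In that case $\psi(\sigma^2)=\epsilon\pm\epsilon$, because $\sigma$ interchanges the other two fixed points of $\sigma^2$. Either way $c(\bar\sigma)\in\{0,2\}$.

In the remaining cases, let $b$ be the number of branch points fixed by $\bar\sigma^2$. If $\epsilon$ has order $3$, choose $\sigma$ of order $3$. Then $\psi(\sigma)=((3-b)\epsilon+b\epsilon^2)/(1-\epsilon)$.

If $\epsilon$ has order $6$, then $b$ is odd exactly when the unique fixed point of $\bar\sigma$ is a branch point. For $b$ odd, $\psi(\sigma)^2=-1$ and $z\sigma^2$ has order $3$. For $b$ even, $\psi(\sigma)^2=\epsilon^4$ and $\sigma^2$ has order $3$. We obtain the following values.
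\[
\begin{array}{l|cccc}
b&0&1&2&3\\ \hline
\psi(\sigma),\ \sigma\text{ of order }3&\epsilon-1&-1&\epsilon^2&\epsilon^2-\epsilon\\
c(\bar\sigma),\ \epsilon\text{ of order }3&0&-1&0&3\\
c(\bar\sigma),\ \epsilon\text{ of order }6&2&-1&0&1
\end{array}
\]
This proves the lemma.
\end{proof}

Let $S$ be the part of the sum \eqref{eq: bielliptic} coming from the elements with $\epsilon=\pm1$. Its terms are as follows.
\begin{itemize}
\item The identity contributes $\gamma^2-\gamma$.
\item A translation of order $2$ contributes $-\gamma$ if $\sigma^2=1$, and $\gamma$ if $\sigma^2=z$. The other nontrivial translations contribute $0$.
\item An element with $\epsilon=-1$ has $|\psi(\sigma)|\leq2$. It contributes $\gamma-|\psi(\sigma)|^2$ if $\sigma^2=1$, and $-\gamma+|\psi(\sigma)|^2$ if $\sigma^2=z$.
\end{itemize}
Let $\nu$ be the number of elements $\bar\sigma$ with $\epsilon=-1$ and $\sigma^2=z$. Each of them fixes four branch points, and no two share a fixed point. Hence $2\nu\leq\gamma$.

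\begin{lemma}\label{lem: involutions}
We have $S\geq s(\gamma-4)/2$ if $w$ is odd, and $S\geq s(\gamma-4)$ if $w$ is even.
\end{lemma}
\begin{proof}
If $w$ is odd, then $S\geq\gamma^2-4\gamma$, and we use $s\leq2\gamma$. Let $w$ be even. Bounding each term separately gives
\[
S\geq S_0:=\gamma^2-4\gamma+(s-\nu)(\gamma-4)-\nu\gamma.
\]
Since $S_0+4\nu=(\gamma-4)(s+\gamma-2\nu)$, it is enough to show that $S\geq S_0+4\nu$.

If fewer than three translations of order $2$ lift to involutions, then the nontrivial translations contribute at least $-\gamma$ rather than $-3\gamma$. We then gain $2\gamma\geq4\nu$.

Otherwise $E[2]\subset T$, and its preimage $\widetilde T$ in $\Aut(C)$ is elementary abelian. Consider a coset $\bar\sigma E[2]$ with $\epsilon=-1$ and $\sigma^2=z$. The commutator $\tau\mapsto[\sigma,\tau]$ is a homomorphism $E[2]\to\langle z\rangle$ which depends only on the coset, and $(\sigma\tau)^2=z[\sigma,\tau]$.

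If this homomorphism is trivial, then all four elements of the coset are counted by $\nu$. Each commutes with $\widetilde T$, which permutes its fixed points transitively. So its four eigenvalues $\lambda_P$ are equal and $|\psi|=2$. We gain $4$ for each element.

If the homomorphism is nontrivial, then exactly two elements of the coset are counted by $\nu$. The other two lift to involutions which are conjugate to their products with $z$, so they have $\psi=0$. We gain $4$ for each of these two. Summing over the cosets, the gain is at least $4\nu$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm: bielliptic} and \ref{thm: main}}

\begin{proof}[Proof of Theorem \ref{thm: bielliptic}]
For the lower bound we may assume $g\geq10$. Put $d=d(C)$. By \eqref{eq: bielliptic} and Lemmas \ref{lem: rotations} and \ref{lem: involutions},
\[
4d\geq\gamma-4\ \ (w=1,2),\qquad 8d\geq\gamma-4\ \ (w=4),\qquad 12d\geq\gamma-8\ \ (w=3,6).
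\]
In every case $d\geq(g-9)/12$.

Now let $N=2^r$. On an elliptic curve $E$ with origin $O$, let $F_N$ be a function with divisor $\sum_{P\in E[N]}(P)-N^2(O)$. Let $C_N$ be the double cover obtained by adjoining $\sqrt{F_N}$. It is branched exactly along $E[N]$, so $\gamma=N^2/2$.

Translation by $P\in E[N]$ multiplies $F_N$ by a function with divisor $N^2((O)-(-P))$, which is a square. Automorphisms of $E$ fixing $O$ multiply $F_N$ by constants. All these automorphisms therefore lift to $C_N$, and $s=2\gamma$. The involution $X\mapsto P-X$ fixes branch points exactly when $P\in2E[N]$, so $\nu=\gamma/2$. The list of terms above gives
\[
S\leq\gamma^2+2\gamma+(s-\nu)\gamma-\nu(\gamma-4)=s(\gamma+2).
\]

For $(i)$, take $E\colon y^2=x^3+1$, so that $w=6$. If $\epsilon$ has order $3$, then $1-\epsilon$ is invertible on $E[N]$. Hence every term with $\epsilon$ of order $3$ or $6$ equals $-1$, by Lemma \ref{lem: rotations}. This gives $\gamma-8\leq12d\leq\gamma-2$. As $\gamma\equiv8\pmod{12}$, we must have $12d=\gamma-8$.

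For $(ii)$, take $E\colon y^2=x^3-x$, so that $w=4$. Lemma \ref{lem: rotations} gives $8d\leq\gamma+6$. Comparing divisors shows that $F_N$ equals $y\circ[N/2]$ times a square. So $C_N$ covers the curve $v^4=x^3-x$, which is the Fermat quartic. The Fermat quartic has $\bar\kappa\neq0$ by Bloch \cite[Theorem 4.1]{Bloch}, and therefore so does every curve that covers it \cite[\S1.3]{LS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $C$ is not hyperelliptic. By Theorem \ref{thm: bielliptic} and Proposition \ref{prop: quadratic},
\[
d(C)\geq\min\Big\{\frac{g-9}{12},\ \frac{g(g-400)}{1008}\Big\}.
\]
The minimum is positive when $g>400$, and it equals $(g-9)/12$ when $g\geq484$. This contradicts the hypothesis. So $C$ is hyperelliptic, and $\iota_e(C)$ is stable under $-1$ for every Weierstrass point $e$.
\end{proof}

\section{Vanishing criteria in the Chow group}\label{sec: chow}

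\begin{proof}[Proof of Theorem \ref{thm: chow}]
The sum map identifies $\CH^g(\h^{2g-1}(J))$ with $J(k)\otimes\Q$, and it kills the other Beauville components of $\CH_0(J)_\Q$ \cite{BeauvilleChow}. Intersection with a symmetric divisor class $D$ preserves the index of a component. Hence $D\cdot[C]_1$ corresponds to the sum of the zero-cycle $D\cdot[\iota_e(C)]$, which is $P_D$. It follows, with no hypothesis on $C$, that $\kappa(C)=0$ implies $P_D=0$ for all $D$.

For the converse, intersection with the $D_i$ defines a morphism
\[
\varphi\colon\h^{2g-3}(J)^G\longrightarrow\h^{2g-1}(J)(1)^{\oplus r}.
\]
Suppose that $v\in\HH^{2g-3}(J)^G$ satisfies $D_i\cup v=0$ for all $i$. By hypothesis, $v$ is then orthogonal to $\HH^3(J)^G$, so $v=0$ by Poincar\'e duality. By Lemma \ref{lem: injective}, $\varphi$ is injective on Chow groups. It sends $[C]_1$ to $(P_{D_1},\dots,P_{D_r})$, and we conclude by \S\ref{subsec: ceresa}.
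\end{proof}

Let $\mathcal P$ be the Poincar\'e class on $J\times J$, with its sign chosen so that it restricts to $\Delta-e\times C-C\times e$ on $C\times C$. For $\sigma\in\Aut(C)$, let $D_\sigma=(1,\sigma)^*\mathcal P$. Since $\sigma e=e$ in $\CH_0(C)_\Q$, we have $\iota_e^*D_\sigma=\Fix(\sigma)-2e$ for $\sigma\neq1$. For the identity the restriction is $-K_C-2e$. Therefore
\begin{equation}\label{eq: shadow}
P_{D_{\mathrm{id}}}=0,\qquad P_{D_\sigma}=\Fix(\sigma)-\#\Fix(\sigma)\,e\quad(\sigma\neq1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor: real}]
Let $H=\HH^1(J,\C)$. By Theorem \ref{thm: chow} and \eqref{eq: shadow}, it suffices to show that $(\bigwedge^3H)^G$ lies in the ideal $\mathcal I\subset\bigwedge H$ generated by the classes $D_\sigma$ with $\sigma\in G$.

Write $V=\bigoplus\rho\otimes V_\rho$ and $H=\bigoplus\rho\otimes H_\rho$, where $\rho$ runs over the irreducible constituents of $V$. Since $\rho$ is orthogonal, we have $\dim H_\rho=2\dim V_\rho$, and the polarization determines a nondegenerate element $\omega_\rho\in\bigwedge^2H_\rho$. The polarization also identifies $\bigwedge^2H$ with the self-adjoint endomorphisms of $H$, and $D_\sigma$ corresponds to $\pm(\sigma+\sigma^{-1})$. As $\C[G]$ surjects onto $\prod\End(\rho)$, the classes $D_\sigma$ span $\bigoplus\Sym^2\rho\otimes\omega_\rho$.

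By the Cauchy formula,
\[
{\bigwedge}^3H=\bigoplus_{(\mu_\rho)}\ \bigotimes_\rho\big(S_{\mu'_\rho}\rho\otimes S_{\mu_\rho}H_\rho\big).
\]
Here the $\mu_\rho$ are partitions of total size $3$, the prime denotes the transpose, and $S_\mu$ is the Schur functor. The same formula holds for $\bigwedge^3V$, with $V_\rho$ in place of $H_\rho$.

Take a summand of $\bigwedge^3H$ with nonzero invariants. Since $(\bigwedge^3V)^G=0$, there is a $\rho$ with $S_{\mu_\rho}V_\rho=0$ and $S_{\mu_\rho}H_\rho\neq0$. We check that the factor $S_{\mu'_\rho}\rho\otimes S_{\mu_\rho}H_\rho$ lies in $\mathcal I$. There are three possibilities.
\begin{itemize}
\item $\dim V_\rho=1$ and $\mu_\rho=(1,1)$. The factor is $\Sym^2\rho\otimes\omega_\rho$.
\item $\dim V_\rho=1$ and $\mu_\rho=(2,1)$. Then $\dim\rho\geq2$, so the product of $\Sym^2\rho\otimes\omega_\rho$ with $\rho\otimes H_\rho$ is nonzero. This product is stable under $\GL(\rho)\times\GL(H_\rho)$ and does not involve $\Sym^3H_\rho$. It therefore equals the factor.
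\item $\dim V_\rho=2$ and $\mu_\rho=(1,1,1)$. The factor is spanned by the spaces $\bigwedge^3(v\otimes H_\rho)$ with $v\in\rho$, and $\bigwedge^3H_\rho=\omega_\rho\wedge H_\rho$.\qedhere
\end{itemize}
\end{proof}

\section{Ceresa vanishing loci in genus $4$, $6$ and $8$}\label{sec: families}

\subsection{Dihedral families}
Both non-vanishing statements in Theorem \ref{thm: families} will follow from one degeneration.

\begin{lemma}\label{lem: degeneration}
Let $m\geq3$, and let $n_1,\dots,n_r$ be integers, not divisible by $m$, whose sum is prime to $m$. Let $t_1,\dots,t_r$ be algebraically independent over $\Q$. If the curve
\[
C\colon y^m=\prod_i\Big(\frac{x+t_i}{x-t_i}\Big)^{n_i}
\]
has genus at least $3$ and is not hyperelliptic, then $\kappa(C)\neq0$.
\end{lemma}
\begin{proof}
Define $\zeta$ and $\tau$ as in the introduction. The fixed points of $\tau$ are the points with $x\in\{0,\infty\}$ and $y=\pm1$, and there are exactly two of them. Suppose that $\kappa(C)=0$. By \eqref{eq: shadow}, the class $\delta=\Fix(\tau)-\zeta\Fix(\tau)$ is torsion. It is then a torsion section over the whole parameter space.

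Restrict to the arc $t_i=1+c_i\eta$, where the $c_i$ are distinct constants, and let $\eta\to0$. After a base change, the cover extends to an admissible cover. The base degenerates to the $x$-line with two tails, attached at $x=\pm1$. The cover is totally ramified at both nodes, because $\sum n_i$ is prime to $m$. So the special fiber is a chain of three smooth curves. The middle one is rational, since it is branched only at the nodes.

The Jacobians therefore form an abelian scheme. The support of $\delta$ specializes to smooth points of the middle component, so $\delta$ specializes to $0$. Torsion specializes injectively in characteristic $0$, and hence $\delta=0$. But $\Fix(\tau)$ and $\zeta\Fix(\tau)$ are disjoint effective divisors of degree $2$. So $C$ is hyperelliptic, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: families}$(i)$]
The dihedral group $G=\langle\zeta,\tau\rangle$ satisfies $(\bigwedge^3V)^G=0$ by \cite[\S3]{LS}, so Corollary \ref{cor: real} applies. All reduced fibers of $x\colon C_t\to\PP^1$ are proportional in $\CH_0(C_t)_\Q$, and by the Riemann--Hurwitz formula so is the canonical class. The fixed divisor of a rotation is a union of such fibers, so rotations impose no condition. Every reflection is conjugate to $\tau$ or $\zeta\tau$ and has two fixed points. This proves the criterion.

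By Lemma \ref{lem: degeneration}, after rescaling $x$, it remains to see that $C_t$ is not hyperelliptic. For $m\neq5$, the quotient by the subgroup of order $3$ is rational. So $C_t$ is trigonal of genus at least $3$, and is not hyperelliptic. For $m=5$, the four fixed points of $\zeta$ have distinct rotation angles. A hyperelliptic involution would commute with $\zeta$ and hence fix all four. Then $\zeta$ would have four fixed points on the quotient line, which is impossible.
\end{proof}

\subsection{The trigonal family}
Let $C$ be the curve \eqref{eq: trigonal}. We first justify the claims made before Theorem \ref{thm: families}.

For $q=\sum c_iq_i$ we have $q(a_i)=c_iq_i(a_i)$ and $q(b_i)=c_iq_i(b_i)$. So a member of $\Pi$ vanishes at $a_i$ if and only if it vanishes at $b_i$. If all $c_i$ are nonzero and $q$ has roots $r_1,\dots,r_4$, then
\begin{equation}\label{eq: product}
\prod_{l=1}^4\frac{f(r_l)}{h(r_l)}=\prod_{i=1}^3\frac{q(a_i)}{q(b_i)}=\prod_{i=1}^3\frac{q_i(a_i)}{q_i(b_i)}=\frac{\disc(f)}{\disc(h)}=\lambda^3.
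\end{equation}

The Wronskian vanishes at $a_1$ exactly when $(x-a_1)^2$ lies in the pencil spanned by $(x-a_2)(x-b_2)$ and $(x-a_3)(x-b_3)$. The other branch points behave in the same way, so regularity is a dense open condition.

Assume regularity. A member of $\Pi$ with a triple root at $x_j$ cannot vanish at a branch point, since it would then vanish at two. This member is unique, because every pencil contains a quartic vanishing at $a_1$. Finally, \eqref{eq: product} shows that $Q_j$ lies on $C$.

The cycle $Z$ in the following proof is an instance of Schoen's construction of algebraic Weil classes \cite{Schoen}. What we need in addition is its action on the diagonal.

\begin{proof}[Proof of Theorem \ref{thm: families}$(ii)$]
Let $\omega$ be a primitive cube root of unity, acting on $C$ through the coordinate $y$. Write $\HH^1(C,\C)=H_1\oplus H_2$ for its two eigenspaces, each of dimension $4$.

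The $x$-coordinates define a finite map from $C^4$ to the space $\PP^4$ of binary quartics. Let $v=y_1y_2y_3y_4$. By \eqref{eq: product}, the preimage of $\Pi$ is the union of three surfaces $Z_\lambda,Z_{\omega\lambda},Z_{\omega^2\lambda}$, indexed by the value of $v$. Put $Z=Z_\lambda-Z_{\omega\lambda}$.

This cycle is invariant under $\Gamma=\ker(\mu_3^4\to\mu_3)\rtimes S_4$, where the map is the product. It is also killed by $1+\omega+\omega^2$ acting on any one factor. Its cohomology class therefore lies in $\bigwedge^4H_1\oplus\bigwedge^4H_2$.

We claim that this class is nonzero. The six residues of $q\,dx/(fh)$ identify $\PP^4$ with the hyperplane of $\PP^5$ on which the coordinates sum to zero. Taking cube roots of the residues gives the Fermat cubic
\[
X\colon\sum_{i=1}^3(A_i^3+B_i^3)=0.
\]
The normal variety $C^4/\Gamma$ is the triple cover of $\PP^4$ defined by $v^3=\prod q(a_i)/q(b_i)$. So it is the quotient of $X$ by the group of diagonal automorphisms fixing $A_1A_2A_3/(B_1B_2B_3)$.

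For $\eta\in\mu_3^3$, let $\Lambda_\eta\subset X$ be the plane $A_i=-\eta_iB_i$. Its image in $C^4/\Gamma$ is one of the three components over $\Pi$, according to the value of $\eta_1\eta_2\eta_3$. Two planes in a cubic fourfold have intersection number $3$, $-1$, $1$ or $0$, according as they coincide, meet in a line, meet in a point, or are disjoint. Hence
\[
\sum_{\eta}\eta_1\eta_2\eta_3\,(\Lambda_1\cdot\Lambda_\eta)=3+3+3\neq0.
\]
So the three components do not all have the same class. Since $\omega$ permutes them cyclically, the claim follows. As $[Z]$ is a rational class, both of its components are nonzero.

Let $e$ be a ramification point of $x$. Then $6e=K_C$ in $\CH_0(C)_\Q$, and we use $e$ to define $\h^1(C)$. The modified diagonal $\Delta_e$ is the projection of the small diagonal $\Delta_3\subset C^3$ to $\h^1(C)^{\otimes3}$. It therefore lies in $\CH^2(\mathcal M)$, where
\[
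\mathcal M=(\h^1(C)^{\otimes3})^{S_3\times\mu_3}.
\]
The cohomology of $\mathcal M$ is $\bigwedge^3H_1\oplus\bigwedge^3H_2$. By the claim, the correspondence $Z\colon\mathcal M\to\h(C)(-1)$ is injective on it. By Lemma \ref{lem: injective} and \S\ref{subsec: ceresa}, $\kappa(C)=0$ if and only if $Z_*\Delta_e=0$.

Every term of $\Delta_e$ other than $\Delta_3$ has a coordinate equal to $e$. Such a term is invariant under $\omega$ acting on that factor, so it is killed by $Z_*$. Hence $Z_*\Delta_e=Z_*\Delta_3$.

To compute this, we pull $Z$ back along the map $(P,P')\mapsto(P,P,P,P')$ and project to $P'$. By regularity, the scheme of pairs $(x,x')$ with $3x+x'\in\Pi$ projects isomorphically onto the zero scheme of the Wronskian. Moreover, $C^2\to(\PP^1)^2$ is \'etale over it. Above $(x_j,x_j')$, the condition $v=\lambda$ says that $P'=Q_j$, while $P$ is any of the three points over $x_j$. Therefore
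\[
Z_*\Delta_3=3(1-\omega)(Q_1+\dots+Q_6-K_C).
\]
As $1-\omega$ is an isogeny of $J$, the criterion follows.

Finally, apply Lemma \ref{lem: degeneration} with $m=3$ and $(n_1,n_2,n_3)=(1,1,2)$. This gives a curve in the family \eqref{eq: trigonal} with $\kappa(C)\neq0$. By specialization, the generic member has $\kappa(C)\neq0$ as well.
\end{proof}

\end{document}
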